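# Lagrangians for two M5 branes on a $\mathbb Z_k$ singularity and a generic Riemann surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $6d$ SCFT of two M5 branes probing a $\mathbb Z_k$ singularity on a Riemann surface of genus $g$. The known four dimensional description, due to Razamat and Sabag, gauges symmetries which are only conjectured to emerge in the IR. We replace it by a Lagrangian with gauge group $SU(g(k+1))\times SU(g(k+1)-k)\times SU(k+1)^{3g}$, in which all the gauged symmetries and the $SU(2k)$ symmetry of the $6d$ theory are manifest. A sphere with many punctures needs only two gauge nodes. We derive these models from the free trinions of class $\mathcal S_k$ by Seiberg dualities, for every $k$. The derivation also gives the two conjectured symmetry enhancements, a Lagrangian trinion with three $SU(2)^k$ punctures, and the independence of the index of the pair of pants decomposition.

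## 1 Introduction

Compactifications of six dimensional SCFTs on Riemann surfaces organize many four dimensional theories and their dualities [1]. The difficult step is usually to find the sphere with three maximal punctures. Razamat and Sabag [2] proposed such trinions for two infinite sequences of SCFTs: minimal $(D,D)$ conformal matter, and two M5 branes probing a $\mathbb Z_k$ singularity. In both cases one has to gauge emergent symmetries to build a surface.

For the first sequence this drawback was later removed, for the E-string in [3] and in general by the star shaped quivers conjectured by Kim and Razamat [4]. For the second sequence we know of no construction beyond [2], which builds on [5] and on the $k=2$ analysis of [6]. It rests on two conjectures. The first is that the $U(1)^k$ symmetry of $k$ minimal punctures enhances to $SU(k)\times U(1)$. The second is that this $U(1)$ enhances to $SU(2)$ once $SU(k)$ is gauged. A genus $g$ surface then has $(2g-2)k^2$ ordinary $SU(2)$ nodes and $g-1$ emergent $SU(k)\times SU(2)$ nodes, and only the Cartan of $SU(2k)$ is visible. The evidence for the conjectures came from anomalies and expansions of the index.

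In this paper we obtain three results, for all $k$.

*First*, a closed surface of genus $g\ge2$ without flux is described by a quiver with gauge group
$$SU\big(g(k+1)\big)\times SU\big(g(k+1)-k\big)\times SU(k+1)^{3g}. \tag{1.1}$$
No emergent symmetry is gauged, and $SU(2k)$ is manifest. Punctures and flux can be added.

*Second*, both conjectured enhancements follow from Seiberg duality. For each we find a dual frame in which it is manifest.

*Third*, there is a Lagrangian trinion with three ordinary $SU(2)^k$ punctures. All pair of pants decompositions give the same index, and it equals the index of the construction of [2].

These results are derived as exact identities between indices, in the manner usual in the subject. Each step is a duality of SQCD with $N_f\ge N_c$, applied to one node of a quiver. Appendix A states the two identities we use and our treatment of contours. The relation of the free trinions to six dimensions is taken from [5, 6]. We do not analyze the RG flows of the new Lagrangians.

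Several ideas are borrowed. Encoding the positions of punctures in the couplings of a doublet of fields is due to [4]. We view free trinions as transfer matrices [7] of the lattice model of [8], and use the exchange operators of [9]. Our main tool is a duality wall modeled on Sklyanin's separation of variables [10], its Mellin–Barnes form [11, 12], and its relation to products of Baxter operators [13]. Its simplest constituents are walls of the type found in [14]. The description of quiver mutations by triangulations is standard [15].

Section 2 collects the expectations from six dimensions. Section 3 presents the models and checks them, and section 4 derives them. Section 5 discusses open problems. The duality proofs for the wall are in appendix B.

## 2 Expectations from six dimensions

The $6d$ theory has symmetry $SU(2k)$, enhanced to $SO(7)$ for $k=2$. We denote its fugacities by $m_j=\rho_j^2$, with $\prod_{j=1}^{2k}\rho_j=1$. In the notation of [2] the $m_j$ are $t\beta_i^2$ and $t^{-1}\gamma_i^2$, taken alternately. We always use the R-symmetry inherited from six dimensions. On a closed surface without flux the anomalies are [2, 16]
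$$\mathrm{Tr}R=(2-k^2)(g-1),\qquad \mathrm{Tr}R^3=(5k^2+2)(g-1),\qquad \mathrm{Tr}R\,SU(2k)^2=-\tfrac k2(g-1), \tag{2.1}$$
and $\mathrm{Tr}\,SU(2k)^3=0$. For generic $k$ and $g$ the index should begin as
$$\mathcal I=1+\big((g-1)\chi_{\rm adj}(m)+3g-3\big)pq+\cdots. \tag{2.2}$$

We write $h=pq$, and $\Gamma$ for the elliptic gamma function. For lists of fugacities we set
$$\Gamma(X/Y)=\prod_{x\in X,\,y\in Y}\Gamma(x/y).$$
The length of a list is $|X|$, the product of its entries is $\det X$, and $X\sqcup Y$ is the union of two lists. The symbol $\int_X$ denotes gauging $SU(|X|)$ at a prescribed value of $\det X$, with the vector multiplet included. A list of length one is not integrated. For an $SU(2)$ fugacity $x$ we write $\int_x$.

An ordinary maximal puncture has symmetry $SU(2)^k$. Picture it as a circle cut by $2k$ lines into faces, with line $j$ between faces $j-1$ and $j$. The faces are alternately *full* and *empty*, and a full face carries an $SU(2)$ fugacity $x_j$. The free trinion [5] with minimal puncture fugacity $u$ is
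$$\mathcal T(u)=\prod_{j\ \rm full}\Gamma\Big(\frac{h^{1/4}u^{1/2}}{\rho_j}x_j^{\pm1}x_{j-1}'^{\pm1}\Big)\Gamma\Big(\frac{\sqrt h\,m_j}{u}\Big)\prod_{j\ \rm empty}\Gamma\Big(\frac{h^{1/4}\rho_j}{u^{1/2}}x_{j-1}^{\pm1}x_j'^{\pm1}\Big). \tag{2.3}$$
We regard it as the kernel of an operator from the incoming puncture $x$ to the outgoing puncture $x'$, in which full and empty faces are interchanged. Multiplying these operators is $S$-gluing. We have flipped $k$ baryons, so that all $2k$ moment maps of the minimal puncture have fugacities $\sqrt h\,m_j/u$.

## 3 Compactifications on arbitrary surfaces

### 3.1 The sphere

Let $n\ge2k+2$ be even. The sphere with $n$ minimal punctures $u=(u_1,\dots,u_n)$ is an $SU(n/2)\times SU(n/2-k)$ gauge theory with index
$$F(u)=\int_A\int_B\Gamma(A/u)\,\Gamma(B/A)^2\,\Gamma(hu/B)\,\Gamma(\sqrt h\,m/A), \tag{3.1}$$
$$|A|=\frac n2,\qquad |B|=\frac n2-k,\qquad \det A=\det B=h^{|B|/2}\sqrt{\det u}.$$
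Each list of puncture fugacities comes with a choice of $\sqrt{\det}$, and these multiply when lists are joined. The fields are:

| field | $Q$ | $\Psi_1,\Psi_2$ | $\widetilde Q$ | $M$ |
|---|---|---|---|---|
| fugacity | $A/u$ | $B/A$ | $hu/B$ | $\sqrt h\,m/A$ |
| R-charge | $1-2k/n$ | $2k/n$ | $1$ | $2k/n$ |

The superpotential is
$$W=\sum_{i=1}^n\widetilde Q^i(\Psi_1+z_i\Psi_2)Q_i. \tag{3.2}$$
The moment maps are the mesons $MQ_i$. The index does not depend on the couplings $z_i$. Linear changes of basis of $\Psi_{1,2}$ act on them by Möbius transformations, and following [4] we interpret them as the positions of the punctures. When $\ell$ of them coincide there is a manifest $SU(\ell)\times U(1)$ symmetry.

The relation to the free trinions is, for any $r\ge1$,
$$\mathcal T(u_r)\cdots\mathcal T(u_1)=\int_{\Delta'}\int_\Delta D_-^*(x';\Delta')\,\Gamma(\sqrt h\,\Delta'/m)\,F(u\sqcup\Delta\sqcup\Delta')\,D_+(\Delta;x). \tag{3.3}$$
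Here $D_\pm$ are invertible duality walls, constructed in section 4, and $D_\pm^*$ are their inverses. They do not depend on $u$. Each maximal puncture falls into one of two cases.

- If face $0$ is full, with fugacity $c$, then $|\Delta|=k$ and $\sqrt{\det\Delta}=1/c$.
- If face $0$ is empty, then $|\Delta|=k+1$ and $\sqrt{\det\Delta}=\alpha$ is a free parameter. In this case all of $SU(2)^k\times SU(k+1)$ is manifest in the wall.

On the right of (3.3) the $u_i$ are fugacities of a manifest $SU(r)\times U(1)$. For $r=k$ this is the first conjecture of [2].

### 3.2 Higher genus surfaces

There are two ways to glue groups of minimal punctures. For groups of $k$ punctures define
$$\langle f\rangle_k=\int_c\int_\Delta\Gamma(\sqrt h\,\Delta/m)\,f(\Delta,\Delta),\qquad\sqrt{\det\Delta}=1/c. \tag{3.4}$$
This is the $SU(k)\times SU(2)$ gauging of [2]. Indeed, the trinion of [2] is $\mathcal T(u_k)\cdots\mathcal T(u_1)$ with the $\beta$ half of the moment maps flipped. In both $S$-gluing and $\Phi$-gluing of the new punctures, the extra fields reduce to $\Gamma(\sqrt h\,\Delta/m)$ after massive pairs are removed.

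For groups of $k+1$ punctures, with $\sqrt{\det\Delta}=\alpha$ and $\sqrt{\det\Delta'}=\alpha'$ generic, define
$$\langle f\rangle_{k+1}=\int_\Delta\int_{\Delta'}H(\Delta,\Delta')\,f(\Delta,\Delta'),$$
$$H=\Gamma\big(h^{3/2}(\alpha/\alpha')^{\pm1}\big)\,\Gamma(\eta/\Delta)\,\Gamma(\eta/\Delta')\int_Y\Gamma(\Delta/Y)\,\Gamma(\Delta'/Y)\,\Gamma(hY/\eta)^2\,\Gamma(\sqrt h\,Y/m), \tag{3.5}$$
where $|Y|=k+1$ and $\det Y=\eta=\sqrt h\,\alpha\alpha'$. We call $H$ the *handle*. It has three $SU(k+1)$ gauge nodes, all manifest, and $\alpha,\alpha'$ are not integrated. Its fields are:

| field | $C,C'$ | $f,f'$ | $\chi_1,\chi_2$ | $\Phi$ | $\phi,\phi'$ |
|---|---|---|---|---|---|
| fugacity | $\Delta/Y,\ \Delta'/Y$ | $\eta/\Delta,\ \eta/\Delta'$ | $hY/\eta$ | $\sqrt h\,Y/m$ | $h^{3/2}(\alpha'/\alpha)^{\pm1}$ |
| R-charge | $-\frac1{k+1}$ | $1$ | $1+\frac1{k+1}$ | $1+\frac1{k+1}$ | $3$ |

The corresponding superpotential terms are
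$$fC\chi_1+f'C'\chi_2+\phi\det C+\phi'\det C'+M(Q_\Delta C-Q_{\Delta'}C')\Phi.$$

We will derive two gluing laws. For $\ell=k$ or $\ell=k+1$, whenever both spheres on the left are defined,
$$\big\langle F(u\sqcup\Delta)\,F(v\sqcup\Delta')\big\rangle_\ell=F(u\sqcup v). \tag{3.6}$$
For even $r=|u|\ge2$,
$$\big\langle F(u\sqcup\Delta\sqcup\Delta')\big\rangle_k=\big\langle F(u\sqcup\Delta\sqcup\Delta')\big\rangle_{k+1}=\mathrm{Tr}\,\mathcal T(u_r)\cdots\mathcal T(u_1). \tag{3.7}$$
In particular the results do not depend on $\alpha$ and $\alpha'$.

Now build a connected surface from the spheres $F$, using any mixture of the two gluings. Let it have genus $g$ and an even number $s$ of minimal punctures, with $g\ge2$ or $s\ge2$. Applying (3.6) along a spanning tree leaves one sphere with $g$ self-gluings. By (3.7) each of these can be taken to be a handle. The index is therefore
$$\boxed{\ \mathcal I_{g,s}(u)=\prod_{i=1}^g\Big[\int_{\Delta_i}\int_{\Delta_i'}H(\Delta_i,\Delta_i')\Big]\,F\big(u\sqcup\Delta_1\sqcup\Delta_1'\sqcup\dots\sqcup\Delta_g\sqcup\Delta_g'\big).\ } \tag{3.8}$$
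Since $F$ is symmetric, this does not depend on the decomposition we started from. For $s=0$ it is the theory (1.1).

We will also see that $S$-gluing an outgoing $SU(2)^k$ puncture to an incoming one is equivalent to one of the two gluings above. Hence the zero flux surfaces built in this way from the trinions of [2] have the index (3.8).

### 3.3 Surfaces with flux

In class $\mathcal S_k$, flux is produced by closing minimal punctures [5, 6, 16]. With the flips of (2.3) this is the specialization $u_i=m_j/\sqrt h$. In (3.1) it is a mass term $M_jQ_i$, so the theory remains Lagrangian, and the identities above specialize directly.

The sum of the logarithms of the chiral fugacities in (3.1) is $-k\log\det u$ plus a multiple of $\log h$. Each closure thus adds $-k\log m_j$ to the linear anomaly. This is the contribution of the $k$ hypermultiplets in the $\mathbf{2k}$ of the $6d$ tensor branch, with one unit of flux along the $j$-th weight. The $2k$ weights sum to zero, so even numbers of closures produce every flux in the root lattice.

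### 3.4 The trinion with three maximal punctures

For odd $k$ the trinion with three ordinary punctures is
$$\int_{\Delta_1}\int_{\Delta_2}\int_{\Delta_3}F(\Delta_1\sqcup\Delta_2\sqcup\Delta_3)\prod_{i=1}^3D_+(\Delta_i;x^{(i)}),\qquad|\Delta_i|=k+1. \tag{3.9}$$
For even $k$ we include one more minimal puncture in $F$ and close it. An outgoing puncture is obtained by replacing $D_+$ with $D_-^*\,\Gamma(\sqrt h\,\Delta/m)$.

All $3k$ of the $SU(2)$ symmetries are manifest, and so is the exchange of punctures of the same type. Gluing two of these trinions inserts a handle. Thus (3.6) gives the dualities of the four punctured sphere.

### 3.5 Anomalies and the index

We now make two checks which do not use the derivation. The first table gives for the sphere
$$\mathrm{Tr}R=k^2-2-kn,\qquad \mathrm{Tr}R^3=-5k^2-2+2kn,\qquad \mathrm{Tr}R\,SU(2k)^2=\frac k2-\frac n4.$$
With $K=k+1$, a handle and its three vector multiplets contribute
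$$\mathrm{Tr}R=K^2+1,\qquad \mathrm{Tr}R^3=K^2-6K+7,\qquad \mathrm{Tr}R\,SU(2k)^2=\frac12.$$
Setting $n=2gK$ and adding $g$ handles reproduces (2.1). The cubic $SU(2k)$ anomaly cancels between the $gK$ fundamentals in $M$ and the $gK$ antifundamentals in the fields $\Phi$.

Next take $k\ge3$ and $g\ge2$. We expand the index using the gluing (3.4), for which $n=2gk$ and all R-charges are positive. An operator with baryon number under the node $A$ has at least $gk$ letters of R-charge at least $1/g$. Any other baryonic operator contains at least $k$ open paths in the quiver, each of R-charge at least one. So baryons have R-charge at least $k$ and do not contribute at order $pq$.

Write $\chi=\chi_{\rm adj}+1$. The remaining operators first appear at order $pq$:

- $MQ\Phi$ gives $2g\chi$, and $\widetilde Q\Psi Q$ gives $8g$.
- The fermion–scalar bilinears of $M,\Phi,Q,\widetilde Q,\Psi$ give $-\chi,\,-g\chi,\,-4g,\,-4g,\,-4$.
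- The gaugino bilinears give $2+2g$.

The sum is $(g-1)\chi_{\rm adj}+3g-3$, in agreement with (2.2).

## 4 Derivation of the models from dualities

### 4.1 The duality wall

A *strip* is a row of lines with arbitrary parameters $\rho_1,\dots,\rho_L$. They separate faces $0,\dots,L$, which are alternately full and empty. Put $e_i=0$ for a full face and $e_i=1$ for an empty one. Give each face two parameters:
$$a_i=b_i=x_i\quad\text{(full)},\qquad b_i=\sqrt h\,a_i\ \text{ with }a_i\text{ arbitrary}\quad\text{(empty)}.$$

Regard the faces as the vertices of a polygon. For a side or diagonal $i<j$, let $m_{ij}=(\rho_{i+1}^2,\dots,\rho_j^2)$, and introduce a list $\Delta_{ij}$ with
$$|\Delta_{ij}|=\tfrac12\big(|m_{ij}|+e_i+e_j\big),\qquad \det\Delta_{ij}=\frac{\rho_{i+1}\cdots\rho_j}{a_ib_j}. \tag{4.1}$$
Three fields with a cubic superpotential contribute
$$\tau(X,Y;Z)=\frac{\Gamma(Z/X)\,\Gamma(Y/Z)}{\Gamma(Y/X)}.$$
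To a triangle $i<j<l$ we assign
$$\tau\big(\Delta_{ij}\sqcup m_{jl}/\sqrt h,\ \Delta_{jl};\ \Delta_{il}\big). \tag{4.2}$$
To a side $(j-1,j)$ we assign
$$E_j=\begin{cases}1/\Gamma(\sqrt h\,\rho_ja_{j-1}x_j^{\pm1}),&j\text{ full},\\[2pt] 1/\Gamma\big(\sqrt h\,x_{j-1}/(\rho_jb_j)\big),&j\text{ empty}.\end{cases} \tag{4.3}$$

Choose a triangulation, multiply all these factors, and gauge the diagonals. The result is the wall $D(a,b)$, where $a=a_0$ and $b=b_L$. It is the kernel of an operator from functions of the interior $SU(2)$ fugacities to functions of $\Delta_{0L}$.

Let $D^*$ be the kernel obtained by inverting all fugacities except $p$ and $q$, read in the opposite direction. Its triangles are $\tau(\Delta_{jl},\Delta_{ij}\sqcup\sqrt h\,m_{jl};\Delta_{il})$ and its side factors are $1/E_j$. Its interior empty faces obey $a_i=\sqrt h\,b_i$.

Appendix B derives four properties.

**(a)** $D$ and $D^*$ do not depend on the triangulation, nor on the parameters of the interior empty faces. If both end faces are empty, there is a triangulation in which every $SU(2)$ is manifest.

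**(b)** For adjacent lines, $D_{\dots\rho\sigma\dots}=D_{\dots\sigma\rho\dots}\,\mathsf S$, where
$$\mathsf S=\frac{\Gamma\big(\frac\sigma\rho x^{\pm1}x'^{\pm1}\big)}{\Gamma(\sigma^2/\rho^2)}\qquad\text{or}\qquad \mathsf S=\Gamma\Big(\sqrt h\,\frac\rho\sigma x^{\pm1}x'^{\pm1}\Big). \tag{4.4}$$
The first form applies when the face between the lines is full, and is an integral kernel acting on its fugacity. The second applies when that face is empty, and is a multiplication operator depending on its two neighbors.

**(c)** If the right end face is empty, $D(a,b')=\mathsf R_{b'b}D(a,b)$. If the left end face is empty, $D(a',b)=\mathsf L_{a'a}D(a,b)$. The kernels are
$$\mathsf R_{b'b}(Z,X)=\frac{\tau\big(X,\frac{\sqrt h}{bb'};Z\big)}{\Gamma(b/b')},\qquad \mathsf L_{a'a}(Z,Y)=\frac{\tau\big(\frac1{\sqrt h\,aa'}\sqcup\frac{m_{0L}}{\sqrt h},Y;Z\big)}{\Gamma(a'/a)}. \tag{4.5}$$

**(d)** $D^*(a,b)D(a,b)=1$ and $D(a,b)D^*(a,b)=1$.

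Cutting a maximal puncture at face $0$ gives a strip with $L=2k$. If that face is full we set $D_+=D_-=D(c,c)$. If it is empty we set
$$D_+=D(a,\sqrt h\,a),\qquad D_-=D(\sqrt h\,b,b),\qquad a=\frac{h^{-1/4}}{\alpha},\quad b=\frac{h^{-1/4}}{\alpha'}. \tag{4.6}$$

### 4.2 From free trinions to the sphere

Cut the quiver $\mathcal T(u_r)\cdots\mathcal T(u_1)$ open along face $0$. This gives a checkerboard of faces $(i,j)$ with $0\le i\le r$ and $0\le j\le2k$, where row $i$ is the output of $\mathcal T(u_i)$. To recover the quiver we identify $(i,0)$ with $(i,2k)$, and gauge the full faces among these with $0<i<r$.

Give the horizontal line below row $i$ the parameter $\sigma_i=h^{1/4}u_i^{1/2}$. The bottom row followed by the right column is a strip with lines $(\rho,\sigma)$. The left column followed by the top row is a strip with lines $(\sigma,\rho)$. The two strips have the same end faces, whose parameters we call $a$ and $b$.

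The $j$-th factor of $\mathcal T(u_i)$ is exactly the weight (4.4) for exchanging $\rho_j$ and $\sigma_i$. The cut quiver is therefore the kernel of the operator $\mathsf P$ which moves $\sigma_1,\dots,\sigma_r$ in turn through all the $\rho_j$. By (b) and (d),
$$\mathsf P=D^*_{(\sigma,\rho)}D_{(\rho,\sigma)}. \tag{4.7}$$
Call the list gauged between these two walls $A$.

In the first polygon use the triangle with vertices $(0,0),(0,2k),(r,2k)$. In the second use $(0,0),(r,0),(r,2k)$. Since $\sigma_i^2/\sqrt h=u_i$, we have
$$D_{(\rho,\sigma)}=\int_\Delta\int_B\tau(\Delta\sqcup u,B;A)\,D_\rho(\Delta)\,D_\sigma(B),$$
$$D^*_{(\sigma,\rho)}=\int_{B'}\int_{\Delta'}D^*_\sigma(B')\,D^*_\rho(\Delta')\,\tau(\Delta',B'\sqcup\sqrt h\,m;A).$$

Take the $a$ parameter of the corner $(0,2k)$ to be $a$, and the $b$ parameter of the corner $(r,0)$ to be $b$. For a full corner this is forced by the identification of faces. For an empty corner it is allowed by (a). Then $D_\rho=D_+$ and $D_\rho^*=D_-^*$, while $D_\sigma$ and $D_\sigma^*$ have the same end parameters $(a,b)$.

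Closing the cut now produces $D_\sigma D_\sigma^*=1$, which sets $B'=B$. Between the walls $D_-^*$ and $D_+$ there remains
$$\int_A\int_B\tau(\Delta\sqcup u,B;A)\,\tau(\Delta',B\sqcup\sqrt h\,m;A)=\Gamma\Big(\frac{\sqrt h\,\Delta'}m\Big)\int_A\int_B\frac{\Gamma(A/U)\,\Gamma(B/A)^2\,\Gamma(\sqrt h\,m/A)}{\Gamma(B/U)},$$
where $U=u\sqcup\Delta\sqcup\Delta'$.

Let $e,e'$ be the types of the two end faces. Then $|U|=2k+r+e+e'$, and (4.1) gives
$$|A|=\frac{|U|}2,\qquad|B|=\frac{|U|}2-k,\qquad\det A=\det B=\frac{h^{r/4}\sqrt{\det u}}{ab}=h^{|B|/2}\sqrt{\det U}.$$
The integral is thus $F(U)$, and we have derived (3.3).

### 4.3 Gluing

By (3.3), gluing an outgoing puncture to an incoming one inserts the kernel
$$(D_+D_-^*)(\Delta,\Delta')\,\Gamma(\sqrt h\,\Delta'/m). \tag{4.8}$$

Suppose face $0$ is full. Gauging the other $k-1$ groups gives $D_+D_-^*=1$ at fixed $c$. The remaining gauging of $SU(2)_c$ then gives (3.4).

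Read backwards, this says that gauging only $SU(k)$ in (3.4) is dual to gauging $k-1$ of the groups of an ordinary puncture. In that frame $c$ is the fugacity of the last $SU(2)$, which is manifest. This is the second conjecture of [2].

Suppose instead that face $0$ is empty. By (c) and (d),
$$D_+D_-^*=D(a,\sqrt h\,a)\,D^*(\sqrt h\,b,b)=\mathsf R_{\sqrt h a,\,b}\,\mathsf L_{a,\,\sqrt h b}.$$
With $\eta=1/(ab)$, the two kernels are
$$\mathsf R(\Delta,Y)=\frac{\Gamma(\Delta/Y)\Gamma(\eta/\Delta)\Gamma(hY/\eta)}{\Gamma\big(\alpha/(\sqrt h\,\alpha')\big)},\qquad \mathsf L(Y,\Delta')=\frac{\Gamma(\Delta'/Y)\Gamma(\eta/\Delta')\Gamma(hY/\eta)}{\Gamma\big(\alpha'/(\sqrt h\,\alpha)\big)}\,\frac{\Gamma(\sqrt h\,Y/m)}{\Gamma(\sqrt h\,\Delta'/m)}.$$
So (4.8) is precisely the handle (3.5).

To obtain (3.6), use $k$ entries of $v$ as the list of an incoming puncture with face $0$ full. Use $k$ entries of $u$ in the same way for an outgoing puncture. Each list has at least one entry left, and these entries label two products of free trinions. By parity, the punctures along which the products are glued have lists of length $\ell$. Apply (3.3) once to each product and once to their composition. Removing the two outer walls with (d) gives (3.6).

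Finally, take the trace of (3.3) for even $r$. It equals $\langle F\rangle_k$ if face $0$ is full in the bottom row, and $\langle F\rangle_{k+1}$ if it is empty. Moving $\mathcal T(u_1)$ around the trace interchanges these two cases and permutes the $u_i$. Since $F$ is symmetric, (3.7) follows.

## 5 Discussion

We have described two M5 branes on a $\mathbb Z_k$ singularity, compactified on a surface of any genus, by quivers which gauge only manifest symmetries. The key step is to trade a maximal puncture for $k+1$ minimal punctures rather than $k$. This cuts the circular quiver between two $SU(2)$ nodes, so that none of them is hidden.

The dynamics of these models remains to be understood. In particular, the bifundamentals of the handle have negative R-charge. Their determinants are flipped, but the product of the two determinants has fugacity $1/pq$. Mixing with flavor symmetries therefore cannot make both R-charges positive. It would be good to find a sequence of relevant deformations which builds the handle, along the lines of [3, 4].

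The walls with $|\Delta|=k$ should realize the relation between the five dimensional $SU(2)^k$ quiver and the $SU(k)$ description of [17]. It is natural to try the same method for more M5 branes, and on quivers with boundaries, where it may lead to a derivation of the conjecture of [4]. We have not obtained either extension.

## A The $\mathcal N=1$ index and two dualities

A chiral field of fugacity $z$, which includes the factor $h^{R/2}$, contributes [18]
$$\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad\Gamma(z)\Gamma(h/z)=1.$$
Signs $\pm$ in an argument denote a product over all choices. For $|Z|=N$ and fixed $\det Z$,
$$\int_Z=\frac{\big((p;p)(q;q)\big)^{N-1}}{N!}\oint\prod_{i=1}^{N-1}\frac{dz_i}{2\pi iz_i}\prod_{i\ne j}\frac1{\Gamma(z_i/z_j)}.$$

**Seiberg duality** [19], proved for the index by Rains [20], states the following. If
$$|I|=|O|=|Z|+|Z'|,\qquad\det I=h^{|Z'|}\det O=\det Z\det Z',$$
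then
$$\int_Z\Gamma(I/Z)\,\Gamma(Z/O)=\Gamma(I/O)\int_{Z'}\frac{\Gamma(Z'/I)}{\Gamma(Z'/O)}. \tag{A.1}$$
The case $|Z|=2$, $|Z'|=1$ is Spiridonov's beta integral [21]:
$$\int_x\prod_{i=1}^6\Gamma(t_ix^{\pm1})=\prod_{i<j}\Gamma(t_it_j),\qquad \prod_{i=1}^6 t_i=h.$$

**The inversion formula** of Spiridonov and Warnaar [22] describes SQCD with $N_f=N_c$ [23]. If $|X|=|Y|=|Z|$ and $\det X=\det Y=\lambda\det Z$ with $\lambda$ generic, then
$$\int_Z\Gamma(X/Z)\,\Gamma(Z/Y)=\Gamma(\lambda^{\pm1})\,\delta(X,Y). \tag{A.2}$$
Here $\int_Y\delta(X,Y)f(Y)=f(X)$ for symmetric $f$. In [22] this is proved for test functions holomorphic in a specified domain, with $\max(|p|,|q|)<|\lambda|<1$.

As is customary, contours are defined by analytic continuation from the region where chiral fugacities have modulus less than one. We use (A.2) as an identity of kernels, continued in the parameters, and we exchange orders of integration. We do not supply analytic estimates for these operations.

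## B Duality proofs of the properties of the wall

### B.1 Changing the triangulation

Any two triangulations are related by flips of diagonals. It is enough to treat a quadrilateral, whose vertices we label $0<1<2<3$. Put $\mu=m_{12}/\sqrt h$ and $\nu=m_{23}/\sqrt h$.

With the diagonal $\Delta_{02}$, the two triangles give an integral of the form (A.1), with
$$I=\Delta_{12}\sqcup\Delta_{03},\qquad O=\Delta_{01}\sqcup\mu\sqcup\Delta_{23}/h.$$
By (4.1), $|I|=|O|=|\Delta_{02}|+|\Delta_{13}|$ and $\det I=\det\Delta_{02}\det\Delta_{13}$. Also
$$\frac{\det I}{\det O}=\frac{b_1a_2}{a_1b_2}\,h^{|m_{12}|/2+|\Delta_{23}|}=h^{|\Delta_{13}|}.$$
So the node is anomaly free and its dual is $\Delta_{13}$. After cancelling massive pairs, (A.1) gives
$$\frac{\Gamma\big(\Delta_{03}/(\Delta_{01}\sqcup\mu\sqcup\nu)\big)}{\Gamma\big(\Delta_{23}/(\Delta_{12}\sqcup\nu)\big)}\int_{\Delta_{13}}\frac{\Gamma\big(\Delta_{13}/(\Delta_{12}\sqcup\Delta_{03})\big)\,\Gamma(\Delta_{23}/\Delta_{13})}{\Gamma\big(\Delta_{13}/(\Delta_{01}\sqcup\mu)\big)}.$$
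This is the integrated product of the triangles $(1,2,3)$ and $(0,1,3)$, between which $\Gamma(\Delta_{13}/\nu)$ cancels.

We may therefore arrange that a given interior face belongs to only one triangle. Let the lines on its left and right be $\rho$ and $\sigma$, and multiply this triangle by its two side factors (4.3).

If the face is empty, with left neighbor $x$ and right neighbor $x'$, the product is
$$\Gamma\big(\sqrt h\,\rho\,x'^{\pm1}/(\sigma x)\big). \tag{B.1}$$
The parameter of the empty face has dropped out.

If the face is full, with fugacity $x$, let $a$ and $b$ be the parameters of its left and right neighbors. The product is
$$\frac{\Gamma(\kappa x^{\pm1}w^{\pm1})}{\Gamma(\kappa^2)}\,\Gamma\Big(\frac{\sqrt h\,\Delta}{\sigma^2}\Big)\,\Gamma\Big(\frac{\sqrt h\,x^{\pm1}}{\rho a}\Big)\,\Gamma(\sqrt h\,\sigma b\,x^{\pm1}), \tag{B.2}$$
where
$$\kappa^2=\frac{\sigma a}{\rho b},\qquad\Delta=\sqrt{\frac{\rho\sigma}{ab}}\,(w,w^{-1}).$$
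Here $SU(2)_x$ is manifest. When both ends of the strip are empty, all the full faces can be treated in this way at once. This proves (a) for $D$, and inverting the fugacities proves it for $D^*$.

### B.2 Exchanging lines

Use a triangulation as above for the face between $\rho$ and $\sigma$. All the other triangles are symmetric in $\rho$ and $\sigma$.

For an empty face, the ratio of (B.1) to its image under $\rho\leftrightarrow\sigma$ is the second weight in (4.4).

For a full face, exchange $\rho$ and $\sigma$ in (B.2) and integrate against the first weight in (4.4). This is a beta integral with parameters
$$\frac{\kappa\rho}\sigma w^{\pm1},\qquad\frac\sigma\rho x^{\pm1},\qquad\frac{\sqrt h}{\sigma a},\qquad\sqrt h\,\rho b,$$
whose product is $h$. Its value is (B.2) multiplied by
$$\frac{\Gamma(\kappa^2\rho^2/\sigma^2)\,\Gamma(\sigma^2/\rho^2)}{\Gamma(\sqrt h\,\Delta/\rho^2)},$$
and this cancels the factors outside the integral. This proves (b).

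### B.3 Changing the end parameters

Add a new empty face beyond an empty end face, with no line between them. By (4.1) the new side has a list of length one, equal to $\sqrt h/(bb')$ on the right or $1/(\sqrt h\,aa')$ on the left. The numerators in (4.5) are the triangles which join this face to the two old ends.

The flip of B.1 applies unchanged to the enlarged polygon. Retriangulate so that the old end face lies in only one triangle. Let $x$ be its full neighbor and $\rho$ the line between them. On the right and on the left respectively, that triangle equals
$$\Gamma(b/b')\,\frac{\Gamma\big(\sqrt h\,x/(\rho b)\big)}{\Gamma\big(\sqrt h\,x/(\rho b')\big)},\qquad\Gamma(a'/a)\,\frac{\Gamma(\sqrt h\,\rho a\,x^{\pm1})}{\Gamma(\sqrt h\,\rho a'x^{\pm1})}.$$
The first factor cancels the denominator in (4.5). The ratio replaces the old side factor by the new one. This proves (c).

### B.4 Proof of $D^*D=1$

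We use induction on $L$. For $L=1$ the side factors cancel. For $L=2$ with a full middle face, the claim follows from (B.2) and (A.2).

In every other case there is an interior empty face $j$. Use the triangle $(0,j,L)$ in both walls. Let the parameters of face $j$ be $b=\sqrt h\,a$ in $D$ and $a'=\sqrt h\,b'$ in $D^*$, chosen generically. Write $X,Y$ for $\Delta_{0j},\Delta_{jL}$ in $D$, and $X',Y'$ for the same lists in $D^*$.

In the integral over $Z=\Delta_{0L}$ the flavors $m_{jL}$ cancel. What remains is (A.1) with $I=X'\sqcup Y$ and $O=X\sqcup Y'$. Here $|I|=|Z|+1$ and $\det I/\det O=ba'/(b'a)=h$. The node confines, with $Z'=(z)$ and $z=1/(ab')$. The two triangles integrate to
$$\tau(X,z;X')\;\tau\big(z/h\sqcup m_{jL}/\sqrt h,\,Y;\,Y'\big)=\mathsf R_{b'b}(X',X)\,\mathsf L_{a'a}(Y',Y),$$
where we used $\Gamma(b/b')\Gamma(a'/a)=1$.

By (c), these operators change the parameters of the two shorter walls in $D$ to those in $D^*$. The induction hypothesis then applies to each of them.

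### B.5 Proof of $DD^*=1$

We again use induction, the case $L=1$ being clear. Use the triangle $(0,L-1,L)$ in both walls, and put $\rho=\rho_L$ and $\mu=\rho^2/\sqrt h$. Let $Z,y$ be $\Delta_{0L},\Delta_{L-1,L}$ in $D$, and let $Z',y'$ be the same lists in $D^*$.

By (a) we may give face $L-1$ the same $b$ parameter in both walls. The induction hypothesis then identifies the two copies of $X=\Delta_{0,L-1}$. This leaves
$$G\;\Gamma(Z/\mu)\,\Gamma(h\mu/Z')\,\Gamma(y/Z)\,\Gamma(Z'/y')\int_X\frac{\Gamma(Z/X)\,\Gamma(X/Z')}{\Gamma(y/X)\,\Gamma(X/y')}, \tag{B.3}$$
where $G$ is the product of the last side factors of the two walls, divided by $\Gamma(y/\mu)\Gamma(h\mu/y')$.

*Face $L-1$ is empty.* Then $|X|=|Z|$ and $y=hy'$, so the denominator of the integrand is one. With $\lambda=\det Z/\det X=\rho\,b_{L-1}/x_L$ we find
$$G=\frac{\Gamma(h\lambda)}{\Gamma(\lambda)}=\frac1{\Gamma(\lambda^{\pm1})}.$$
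By (A.2), the expression (B.3) equals $\delta(Z,Z')$, since the other factors cancel at $Z=Z'$.

*Face $L-1$ is full.* Now (B.3) must also be integrated over the fugacity $x$ of this face. Let the empty end face have parameter $b$ in $D$ and a different parameter $b'$ in $D^*$. Then
$$y=\frac\rho{xb},\qquad y'=\frac\rho{xb'},\qquad G=\Gamma(\sqrt h\,\rho b\,x^{\pm1})\,\Gamma\Big(\frac{\sqrt h\,x^{\pm1}}{\rho b'}\Big).$$

Apply (A.1) to $X$, with $I=Z\sqcup hy'$ and $O=Z'\sqcup y/h$. The dual is an $SU(2)$ node with list $V=\rho\sqrt{h/(bb')}\,(v,v^{-1})$. The mesons cancel $\Gamma(y/Z)\Gamma(Z'/y')$, and the integral of (B.3) over $x$ becomes
$$\Gamma(Z/\mu)\,\Gamma(h\mu/Z')\,\frac{\Gamma(Z/Z')}{\Gamma(\kappa^2)}\int_V\frac{\Gamma(V/Z)}{\Gamma(V/Z')}\int_x\Gamma(\kappa x^{\pm1}v^{\pm1})\,G,\qquad\kappa^2=\frac{b'}{hb}.$$

The $x$ integral is of the form (A.2). It gives $\Gamma(\kappa^{\pm2})$ and sets $V=\big(h\mu,\sqrt h/(bb')\big)$. The first entry of $V$ cancels the factors containing $\mu$. Since $\Gamma(\kappa^{-2})=1/\Gamma(b'/b)$, we are left with
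$$D(a,b)\,D^*(a,b')=\frac{\tau\big(Z',\frac{\sqrt h}{bb'};Z\big)}{\Gamma(b'/b)}=\mathsf R_{bb'}.$$

Multiply on the left by $\mathsf R_{b'b}$. By (c) the left side becomes $D(a,b')D^*(a,b')$, and by (A.2) the right side becomes the identity. This completes the proof of (d).
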